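\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\iM}{\mathring{M}}
\newcommand{\pM}{\partial M}
\newcommand{\lc}{\mathbin{\llcorner}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
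\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short min-max construction of capillary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Zhou and Zhu that a generic compact Riemannian $3$-manifold with boundary contains a smooth, almost properly embedded surface with any prescribed constant mean curvature and contact angle. The surface has multiplicity one when the mean curvature is nonzero. No earlier min-max theory is used. An elementary argument about the sublevel sets of the energy in $L^1$ yields either a set that is minimizing in all small balls, or a sequence of sets that are local minimizers outside shrinking balls.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $(M^3,g)$ be a compact Riemannian manifold with boundary, and fix $c\in\R$ and $\theta\in(0,\frac\pi2]$. A liquid filling the region $\Om$ of the container $M$ has free energy
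\begin{equation}\label{eq:A}
\A(\Om)=\mH^2(\partial\Om\cap\iM)+\cos\theta\,\mH^2(\partial\Om\cap\pM)-c\,|\Om|.
\end{equation}
The interface $\Si$ of a smooth critical point satisfies
\begin{equation}\label{eq:EL}
H=c\quad\text{on }\Si,\qquad\langle\nu,N\rangle=\cos\theta\quad\text{on }\partial\Si,
\end{equation}
where $\nu$ and $N$ are the outer unit normals of $\Om$ and $M$. Minimizing $\A$ may produce only $\emptyset$ or $M$, so a general existence theorem has to find saddle points. Li, Zhou and Zhu \cite{LZZ} proved such a theorem for an open and dense set of metrics. The purpose of this paper is to give a short proof of it.

\begin{theorem}\label{thm:main}
Let $(M^3,g)$ be a compact Riemannian manifold with smooth boundary, let $c\in\R$, and let $\theta\in(0,\frac\pi2]$. Then $M$ contains a nonempty, compact, smooth, almost properly embedded surface $\Si$ of constant mean curvature $c$, whose smooth boundary meets $\pM$ at angle $\theta$.

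The metrics for which the mean curvature of $\pM$ is a Morse function form an open and dense set. For these metrics, and for all $c$ and $\theta$, the set $\Si\cap\pM$ is contained in a countable union of smooth curves.
\end{theorem}

This contains \cite[Theorem 0.1]{LZZ}. As in that paper, $\partial\Si$ may be empty. The genericity of the metric is needed only to keep open pieces of $\Si$ out of $\pM$. We also obtain multiplicity one for $c\neq0$; see Theorem \ref{thm:minmax}. Our min-max value is defined without sweepouts, and we make no claim about the limits of a given Almgren--Pitts min-max sequence.

The earlier constructions of such surfaces follow the scheme of Almgren and Pitts \cite{Pitts,SS}. It was extended to constant mean curvature by Zhou and Zhu \cite{ZZ}, and to the angle $\frac\pi2$ by M.~Li and Zhou \cite{LZ} and by Sun, Wang and Zhou \cite{SWZ}. The proof in \cite{LZZ} takes these theories as input. It adds a pull-tight and a discretization for $\A$, replacements, a stable Bernstein theorem, a classification of tangent cones, a gluing argument at the boundary, and a removable singularity theorem based on capillary foliations. De Masi and De Philippis \cite{DD} independently treated $c=0$ in convex domains of $\R^3$, using the version of the scheme due to Colding and De Lellis \cite{CD}. More recently, Wang and Zhang \cite{WZ} developed the regularity theory for stable capillary minimal hypersurfaces that the scheme requires in higher dimensions.

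Of the steps just listed we keep only a removable singularity theorem, and we prove it by a direct estimate. The one deep result that we quote is the regularity of \emph{minimizers} of $\A$ (Theorem \ref{thm:reg}), which \cite{LZZ} and \cite{DD} also use. Apart from this we need basic facts on sets of finite perimeter, the second variation formula, Schauder estimates and the maximum principle. The interior regularity of $\Si$ and the case $\theta=\frac\pi2$ are covered by the same proof.

\subsection{Overview of the proof}
The sublevel sets $\{\A\le\lambda\}$ are compact in $L^1$. Let $W$ be the supremum of the levels $\lambda$ at which the sublevel set splits into disjoint closed sets $\U\ni\emptyset$ and $\V\ni M$. If some set of energy $W$ is minimizing in all balls of a fixed radius, then it is smooth and we are done.

Otherwise, every set of energy at most $W+\ep$ can be brought down to energy at most $W-\ep$ by a change inside one small ball. The result lies in $\U$ or in $\V$. The level $W+\ep$ does not split, so for some set both outcomes are possible. This gives $E\in\U$ and $F\in\V$ that agree outside a small ball. We minimize $\max\{\A(E),\A(F)\}$ over such pairs. A small change made outside the ball alters both energies by the same amount, so $E$ is a local minimizer there, and hence is smooth and stable there.

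Finally we shrink the ball to a point. Stability bounds the total curvature, so the interfaces converge smoothly away from finitely many points. These points are removable, because the Gauss map of each end is H\"older continuous.

Several ideas have antecedents. Modifying a set in two disjoint balls at once is the basic move of the combinatorial argument in \cite{Pitts,CD}. Lewis and Pang \cite{LP} locate mountain passes by optimizing over pairs of points in different components of a sublevel set. Chodosh, Liokumovich and Spolaor \cite{CLS} found local minimizing properties of one-parameter min-max hypersurfaces, with Almgren--Pitts regularity as input. The passage to the limit follows Choi and Schoen \cite{CS}, and the estimate for the Gauss map adapts the classical H\"older estimate for quasiconformal maps, cf.\ \cite{Sim}. The new point is the alternative described above, which makes replacements and gluing unnecessary.

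\subsection*{Outline of the paper}
Section \ref{S:prelim} collects the properties of $\A$, the curvature estimates and the removable singularity theorem. Section \ref{S:setup} defines the width, states the min-max theorem and deduces Theorem \ref{thm:main}. Section \ref{S:exist} contains the variational argument; from Section \ref{S:prelim} it needs only \S\S\ref{SS:functional}--\ref{SS:mono}. In Section \ref{S:reg} we pass to the limit.

\section{Preliminaries}\label{S:prelim}

\subsubsection*{Basic notation}
We may assume that $M$ is connected and lies in a closed $3$-manifold $\widetilde M$, whose geodesic balls are written $B_r(p)$. Fix a smooth vector field $Z$ with $|Z|\le1$ and $Z=N$ on $\pM$. Unless stated otherwise, constants $C$ depend only on $M,g,c,\theta$ and the chart in use.

A \emph{chart at} $q\in M$ is a coordinate system $x$ centered at $q$ with $g_{ij}(0)=\delta_{ij}$. If $q\in\pM$ we take Fermi coordinates, so that $M=\{x_3\ge0\}$, $g_{33}=1$ and $g_{13}=g_{23}=0$. We write $\rho=|x|$ and $D_s(q)=\{\rho<s\}$.

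Let $\C(M)$ be the space of sets of finite perimeter in $\widetilde M$ that are contained in $M$, modulo null sets, with the metric $|E\sd F|$. The reduced boundary of $\Om$ is $\partial\Om$, and $P(\Om)=\mH^2(\partial\Om\cap\iM)$. We put $\K_\lambda=\{\Om\in\C(M):\A(\Om)\le\lambda\}$.

\subsection{The capillary functional}\label{SS:functional}
As in \cite{LZZ}, we write $\A(\Om)=\mu_\Om(M)-c|\Om|$, where
\[
\mu_\Om=(1-\cos\theta)\,\mH^2\lc(\partial\Om\cap\iM)+\cos\theta\,\mH^2\lc\partial\Om .
\]
This is a convex combination of two perimeter measures. So the following facts are standard \cite[Chapters 12 and 16]{Maggi}.
\begin{enumerate}
\item[(A1)] For open $U$, the measure $\mu_\Om\lc U$ depends only on $\Om\cap U$, and $\Om\mapsto\mu_\Om(U)$ is lower semicontinuous. Each $\K_\lambda$ is compact.
\item[(A2)] If $D\subset\widetilde M$ is a smooth domain, then $\mu_{E\setminus D}(M)\le\mu_E(M)+\mH^2(\partial D)$.
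\item[(A3)] Given $E,F$ and $p$, for almost every small $t$ the ball $B=B_t(p)$ satisfies
\[
\mu_{(F\cap B)\cup(E\setminus B)}(M)\le\mu_F(B)+\mu_E(M\setminus B)+\mH^2\big(\partial B\cap(E\sd F)\big).
\]
\item[(A4)] $\min\{|\Om|,|M\setminus\Om|\}^{2/3}\le C\,P(\Om)$.
\end{enumerate}
The divergence theorem for $Z$ gives $\mH^2(\partial G\cap\pM)\le P(G)+C|G|$. Taking $G=\Om\sd\Om_0$ with $\Om_0\in\{\emptyset,M\}$, we get
\begin{equation}\label{eq:ends}
(1-\cos\theta)P(\Om)-C|\Om\sd\Om_0|\le\A(\Om)-\A(\Om_0)\le2P(\Om)+C|\Om\sd\Om_0|.
\end{equation}
If $X$ is a $C^1$ vector field tangent to $\pM$, the derivative of $\A$ along its flow is
\begin{equation}\label{eq:first}
\delta\A_\Om(X)=\int\Div_{\partial\Om}X\,d\mu_\Om-c\int_{\partial\Om\cap\iM}\langle X,\nu\rangle\,d\mH^2 .
\end{equation}

\begin{definition}
A \emph{capillary surface} in a relatively open set $U\subset M$ is a proper immersion into $U$ of a smooth surface $\Si$ with boundary, which maps $\partial\Si$ into $\pM$ and has a unit normal $\nu$ satisfying \eqref{eq:EL}. Here $A(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $H=\operatorname{tr}A$. It is \emph{properly embedded} if it is injective and meets $\pM$ only along $\partial\Si$.

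Following \cite{LZZ}, it is \emph{almost properly embedded} if, near each point $x$ of the image, it is a finite union of embedded pieces such that:
\begin{itemize}
\item each piece lies weakly on one side of every other;
\item if $x$ is in the image of $\partial\Si$, then all pieces are properly embedded and have boundary, and otherwise no piece has boundary.
\end{itemize}
\end{definition}

\begin{theorem}[Regularity of minimizers \cite{Tay,DM1,DM2}]\label{thm:reg}
Let $U\subset M$ be relatively open. Suppose each point of $U$ has a neighborhood $O$ such that $\A(\Om)\le\A(G)$ whenever $G\sd\Om\Subset O$. Then the closure of $\partial\Om\cap\iM$ in $U$, with the outer normal of $\Om$, is a properly embedded capillary surface in $U$.
\end{theorem}

The interior statement is classical. At the boundary, $\Om$ is in a Fermi chart an almost-minimizer for a regular elliptic integrand, so \cite[Theorem 1.10 and Lemma 6.1]{DM1} and \cite[Theorem 1.5]{DM2} apply. See also \cite[Theorem 1.1]{CEL}.

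We call $\Om$ a \emph{local minimizer in} $U$ if there is $\delta_0>0$ such that $\A(\Om)\le\A(G)$ whenever $G\sd\Om\Subset U$ and $|G\sd\Om|<\delta_0$. Such a set satisfies the hypothesis of Theorem \ref{thm:reg}. Its first variation vanishes, and its second variation is nonnegative, for fields tangent to $\pM$ with compact support in $U$.

\subsection{Monotonicity formula}\label{SS:mono}
We need the usual monotonicity computation (cf.\ \cite{KT}) in a form that does not assume stationarity.

\begin{lemma}\label{lem:mono}
Let $q\in M$ and let $\rho_q>0$ be sufficiently small. There is a constant $C_q$, and for each $s\in(0,\rho_q]$ a $C^1$ vector field $X_{q,s}$, such that every $\Om\in\C(M)$ satisfies
\[
\Theta_{q,s}(\Om):=\frac{\mu_\Om(D_s(q))}{s^2}+\int_{D_{\rho_q}(q)\setminus D_s(q)}\frac{\langle\nu,\nabla\rho\rangle^2}{\rho^2}\,d\mu_\Om\le4\,\delta\A_\Om(X_{q,s})+C_q\,\mu_\Om(M).
\]
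The field $X_{q,s}$ is tangent to $\pM$, is supported in $D_{2\rho_q}(q)$, and is a nonnegative multiple of $\nabla\rho$.
\end{lemma}

\begin{proof}
The smooth field $Y=\rho\nabla\rho$ is tangent to $\pM$. Moreover $\nabla Y=\mathrm{Id}+O(\rho)$ and $|\nabla\rho|^2=1+O(\rho)$. Let $\chi=e^{\Lambda\rho}/(s^2+\rho^2)$, and put
\[
\tau=\langle\nu,\nabla\rho\rangle,\qquad\sigma=\frac{\rho^2}{s^2+\rho^2},\qquad\Xi=1-\sigma+\sigma\tau^2 .
\]
We have $\Div_{\partial\Om}(\chi Y)=\chi\Div_{\partial\Om}Y+\chi(\Lambda\rho-2\sigma)(|\nabla\rho|^2-\tau^2)$. Hence, with $C$ independent of $\Lambda$ and $s$,
\[
\chi^{-1}\big(\Div_{\partial\Om}(\chi Y)-|c|\,|\chi Y|\big)\ge2\Xi+\Lambda\rho\,(1-\tau^2-C\rho)-C\rho .
\]
Take $\Lambda=2C$, and $\rho_q$ so small that $C\rho\le\frac14$ and $\tau^2\le2$ on $D_{\rho_q}$. Then $\Lambda\rho\tau^2\le\tau^2/2\le\Xi$, so the right side is at least $\Xi$. Furthermore $\chi\,\Xi\ge(s^2+\rho^2\tau^2)/(s^2+\rho^2)^2$. This is at least $1/(4s^2)$ for $\rho<s$, and at least $\tau^2/(4\rho^2)$ for $\rho\ge s$.

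Let $X_{q,s}=\zeta\chi Y$, where $\zeta\ge0$ is a cutoff function supported in $D_{2\rho_q}$ and equal to $1$ on $D_{\rho_q}$. Outside $D_{\rho_q}$ this field is bounded in $C^1$ independently of $s$. The lemma now follows from \eqref{eq:first}.
\end{proof}

\subsection{Curvature estimates}
The test function $\psi$ in the next proof comes from Ainouz and Souam \cite{AS}; it was used for the Bernstein theorem in \cite{LZZ,HS}. A similar inequality appears in \cite{DM2}.

\begin{lemma}\label{lem:stable}
Let $\Om$ be a local minimizer in $U$, with interface $\Si$. Then
\[
\int_\Si|A|^2f^2\le C\int_\Si\big(f^2+|\nabla f|^2\big)\qquad\text{for all }f\in C_c^\infty(U).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the outer conormal of $\Si$, so that $N=\sin\theta\,\eta+\cos\theta\,\nu$ on $\partial\Si$. Since $\sin\theta\ne0$, every $h\in C^\infty_c(\Si)$ is the normal part of a field tangent to $\pM$. The second variation formula \cite[Appendix]{RS} therefore gives
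\[
\int_\Si\Big(|\nabla h|^2-\big(|A|^2+\Ric(\nu,\nu)\big)h^2\Big)-\int_{\partial\Si}b\,h^2\ge0,\qquad b=-\cot\theta\,A(\eta,\eta)+O(1).
\]
The term $O(1)$ is $1/\sin\theta$ times a component of the second fundamental form of $\pM$.

Put $\psi=1-\cos\theta\,\langle\nu,Z\rangle$, so that $1-\cos\theta\le\psi\le2$. As $H$ is constant, the Codazzi equation gives
\[
\Delta\psi+|A|^2\psi=|A|^2+O(1+|A|).
\]
On $\partial\Si$ we have $\psi=\sin^2\theta$ and $\partial_\eta\psi=-\cos\theta\sin\theta\,A(\eta,\eta)+O(1)$. Thus $\partial_\eta\psi-b\psi=O(1)$. Taking $h=\psi f$ and integrating by parts, we find
\[
\int_\Si\psi|A|^2f^2\le\int_\Si\psi^2|\nabla f|^2+C\int_\Si(1+|A|)f^2+C\int_{\partial\Si}f^2 .
\]
The term linear in $|A|$ is absorbed on the left. For the last term, use
\[
\sin\theta\int_{\partial\Si}f^2=\int_\Si\Div_\Si(f^2Z^\top)\le C\int_\Si\big(f^2+|\nabla f|^2\big).\qedhere
\]
\end{proof}

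A \emph{sheet} is a piece of a capillary surface of one of two types. A \emph{disc} is a graph over a round planar disc, in a chart of $\widetilde M$. It may touch $\pM$, necessarily tangentially. A \emph{half-disc} is a graph $x_1=u(x_2,x_3)$ over $\{x_2^2+x_3^2<t^2,\ x_3\ge0\}$, in a Fermi chart. Its \emph{edge} is the part with $x_3=0$.

In both cases the graph function $u$ solves a quasilinear elliptic equation in divergence form, with a conormal condition on the edge. We use the following standard consequence of Schauder theory \cite{ADN,Lie}, obtained by taking difference quotients (parallel to the edge, if there is one): a $C^{1,\alpha}$ weak solution is smooth, and on smaller domains all its derivatives are bounded in terms of its $C^{1,\alpha}$ norm.

\begin{lemma}\label{lem:sheets}
There are $s_0,\kappa,\ep_0>0$ with the following properties. Let $\Si$ be a capillary surface in a neighborhood of $\overline B_s(y)\cap M$, where $y\in\Si$ and $s\le s_0$.
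\begin{enumerate}
\item[(i)] If $|A|\le1/s$ in $B_s(y)$, then the intrinsic ball of radius $\kappa s$ about $y$ lies in a sheet of radius comparable to $s$, with $|D^ju|\le C_js^{1-j}$ for $j\ge1$.
\item[(ii)] If $\int_{\Si\cap B_s(y)}|A|^2\le\ep_0$, then $s^4|A|^4(y)\le C\int_{\Si\cap B_s(y)}|A|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The normal is almost constant on intrinsic balls of radius much smaller than $s$. If such a ball about $y$ misses $\partial\Si$, it is a graph over the tangent plane. Otherwise, take a Fermi chart at a nearby point of $\partial\Si$ in which $\nu=(\sin\theta,0,-\cos\theta)$ at that point. The projection along the $x_1$-axis is then a local diffeomorphism with bounded inverse, and it sends $\partial\Si$ into $\{x_3=0\}$. Lifting radial segments gives a half-disc. In both cases the curvature bound controls $D^2u$, and Schauder theory controls the higher derivatives.

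We record a consequence. In the situation of (i), let $h$ be a function on $\Si$ with $|h(y)|\le2$ and $|\nabla h|\le C/s$ on the sheet. Then $|h|\ge|h(y)|/2$ on an intrinsic ball of radius comparable to $s|h(y)|$, so
\begin{equation}\label{eq:interp}
h(y)^4\le Cs^{-2}\int_{\Si\cap B_s(y)}h^2 .
\end{equation}
By (i), this applies to $h=s|A|$.

(ii) Let $z$ maximize $(s-\dist(y,\cdot))\,|A|$ on the part of $\Si$ in $\overline B_s(y)$. Suppose the maximum exceeds $1$, and put $t=1/(2|A|(z))$. Then $B_t(z)\subset B_s(y)$ and $|A|\le1/t$ in $B_t(z)$. So \eqref{eq:interp} gives $\frac1{16}\le C\ep_0$, which is false for small $\ep_0$. Hence $|A|\le2/s$ in $B_{s/2}(y)$, and \eqref{eq:interp} at scale $s/2$ finishes the proof.
\end{proof}

\subsection{Removable singularities}

\begin{theorem}\label{thm:removal}
Let $\Si$ be a capillary surface in a punctured neighborhood of $q\in M$. Suppose that
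\[
\int_\Si\Big(|A|^2+\frac{\langle\nu,\nabla\rho\rangle^2}{\rho^2}\Big)<\infty,\qquad\sup_{s}\frac{\Area(\Si\cap D_s(q))}{s^2}<\infty .
\]
Suppose also that at any two distinct points of $\Si$ with the same image, the normals differ by at least $2\sin\theta$. Then near $q$ the surface $\Si$ consists of finitely many smooth sheets through $q$, each with the point $q$ deleted.
\end{theorem}

\begin{proof}
In this proof constants may also depend on $\Si$.

\smallskip
\textbf{Step 1}: The ends.
Lemma \ref{lem:sheets}(ii), at a scale comparable to $\rho$, shows that $\rho|A|\to0$ as $\rho\to0$. So \eqref{eq:interp} applies to $h=\langle\nu,\nabla\rho\rangle$, and this function also tends to $0$.

From now on we use the Euclidean metric of the chart at $q$. Let $n,\hat A,\hat H,\hat K$ be the Euclidean unit normal, second fundamental form, mean curvature and Gauss curvature. Since $g_{ij}=\delta_{ij}+O(|x|)$, we have $\hat H=c+O(1+|x||A|)$. Hence, as $x\to0$,
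\begin{equation}\label{eq:cone}
|x||\hat A|\to0,\qquad\frac{n\cdot x}{|x|}\to0,\qquad|\hat H|\le C,\qquad n_3=-\cos\theta+O(|x|)\ \text{ on }\partial\Si .
\end{equation}
So the gradient of $|x|$ along $\Si$ has length tending to $1$. The same holds along $\partial\Si$: there the horizontal part of $n$ has length close to $\sin\theta$, is normal to $\partial\Si$, and is almost orthogonal to $x$.

By properness, for small $t_0$ the part of $\Si$ in $\{0<|x|\le t_0\}$ is therefore the product of $(0,t_0]$ with a compact $1$-manifold. Let $\Ga$ be one of its finitely many components. The slices $\gamma_s=\Ga\cap\{|x|=s\}$ are all circles or all arcs. By Lemma \ref{lem:sheets}(i) and the area bound, $\gamma_s$ is covered by a bounded number of intrinsic balls of radius comparable to $s$, and in each of them it has length at most $Cs$. Thus
\[
\operatorname{length}(\gamma_s)\le Cs,\qquad L(s):=\int_{\gamma_s}|\hat A|\longrightarrow0\quad\text{as }s\to0.
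\]

\smallskip
\textbf{Step 2}: Decay of the curvature.
We claim that for small $s<t$,
\begin{equation}\label{eq:gauss}
\Big|\int_{\Ga\cap\{s<|x|<t\}}\hat K\Big|\le C\big(t+L(s)^2+L(t)^2\big).
\end{equation}
The integrand is the pullback under $n$ of the area form of $S^2$, and the curve $n(\gamma_s)$ has length at most $L(s)$.

Suppose the slices are circles. Let $a(s)$ be the signed area enclosed by the short loop $n(\gamma_s)$. That is, $a(s)$ is the integral over the loop of a primitive of the area form on an open hemisphere containing it. This is independent of the choices, because the intersection of two hemispheres is convex. A primitive that vanishes at a point of the loop shows that $|a(s)|\le CL(s)^2$. Stokes' theorem on thin annuli shows that the integral in \eqref{eq:gauss} equals $a(t)-a(s)$. This proves the claim for circles.

Suppose the slices are arcs. Their endpoints lie on $\partial\Si$, so $|n_3+\cos\theta|\le Cs+L(s)$ on $\gamma_s$. In particular $n$ stays away from the poles. Let $\varphi$ be the longitude on $S^2$. Up to sign, $\omega=(n_3+\cos\theta)\,d\varphi$ is a primitive of the area form, and
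\[
\Big|\int_{\gamma_s}n^*\omega\Big|\le CL(s)\big(s+L(s)\big).
\]
On $\Ga\cap\partial\Si\cap\{|x|<t\}$, which has length at most $Ct$, we have $|n^*\omega|\le C|x||\hat A|\le C$. Stokes' theorem gives \eqref{eq:gauss} again.

Now put $e(t)=t+\int_{\Ga\cap\{|x|<t\}}|\hat A|^2$, which is finite. Use $|\hat A|^2=\hat H^2-2\hat K$ and let $s\to0$ in \eqref{eq:gauss}. With the Cauchy--Schwarz inequality and the coarea formula, this yields
\[
e(t)\le C\big(t+L(t)^2\big)\le Ct\Big(1+\int_{\gamma_t}|\hat A|^2\Big)\le Ct\,e'(t).
\]
Integrating, we get $e(t)\le Ct^{4\alpha}$ for some $\alpha\in(0,\frac14)$. Lemma \ref{lem:sheets}(ii), applied to $\Ga$, then gives $|\hat A|\le C|x|^{\alpha-1}$ on $\Ga$.

\smallskip
\textbf{Step 3}: Extension across $q$.
Any two points of $\Ga\cap\{s/2\le|x|\le s\}$ are joined within this set by a path of length at most $Cs$. Summing over dyadic scales, we see that $n$ has a limit $n^0$ at the origin, and that $|n-n^0|\le C|x|^\alpha$. By the hypothesis on normals, $\Ga$ is embedded near $q$.

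If the slices are circles, let $\pi$ be the orthogonal projection onto $(n^0)^\perp$. If they are arcs, rotate the chart about the $x_3$-axis so that $n^0=(\sin\theta,0,-\cos\theta)$, and let $\pi(x)=(x_2,x_3)$. Near the origin $\pi|_\Ga$ is a local diffeomorphism, and $|x|\le C|\pi(x)|$ by \eqref{eq:cone}. So $\pi|_\Ga$ is a finite covering over a small punctured disc or half-disc. As $\Ga$ is embedded, the points of each fiber are ordered by height, and the covering is a disjoint union of graphs. There is only one graph, since $\Ga\cap\{|x|<t\}$ is connected for all small $t$.

The graph function extends to a $C^{1,\alpha}$ function. Its gradient is bounded, so a cutoff argument shows that it solves the equation and the conormal condition weakly across the origin. Hence it is smooth.
\end{proof}

\section{Setups and main results}\label{S:setup}

\subsection{The width}

\begin{definition}
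A \emph{separation} at level $\lambda$ is a decomposition $\K_\lambda=\U\sqcup\V$ into disjoint closed sets with $\emptyset\in\U$ and $M\in\V$. The \emph{width} $W$ is the supremum of the levels at which a separation exists.
\end{definition}

Put $\lambda_0=\max\{\A(\emptyset),\A(M)\}$. A separation restricts to every lower level that is at least $\lambda_0$. So separations exist at all levels in $[\lambda_0,W)$, and at no level above $W$.

\begin{lemma}\label{lem:width}
$\lambda_0<W<\infty$.
\end{lemma}

\begin{proof}
Choose $\Om_0\in\{\emptyset,M\}$ with $\A(\Om_0)=\lambda_0$, and let $v>0$ be small. By \eqref{eq:ends} and (A4), there is $\lambda>\lambda_0$ such that $\A(\Om)>\lambda$ whenever $|\Om\sd\Om_0|=v$. The conditions $|\Om\sd\Om_0|<v$ and $|\Om\sd\Om_0|>v$ then separate $\K_\lambda$.

Next, cover $M$ by finitely many small balls, and grow them from radius zero one after another. This gives a continuous path from $\emptyset$ to $M$ with bounded energy. A sublevel set containing this path has no separation.
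\end{proof}

\subsection{Main theorems}

\begin{theorem}[Min-max theorem]\label{thm:minmax}
For every metric $g$, every $c\in\R$ and every $\theta\in(0,\frac\pi2]$, there are sets $\Om_k\in\C(M)$ with $\A(\Om_k)\to W$ and a nonempty, compact, almost properly embedded capillary surface $\Si$ with the following property. The interfaces $\partial\Om_k\cap\iM$ converge as varifolds to $\Si$, with a positive integer multiplicity on each component. If $c\ne0$, then all multiplicities are one and $\Si$ is embedded outside a countable union of curves.
\end{theorem}

The proof occupies Sections \ref{S:exist} and \ref{S:reg}. The remaining assertions of Theorem \ref{thm:main} are obtained as in \cite{LZZ}. We use the following observation from \cite{ZZ}.
\begin{enumerate}
\item[(T)] Let two surfaces be ordered graphs $u\le u'$ that touch at an interior point, and suppose that their mean curvatures there, taken with respect to the same normal, are different. Then near this point the touching set lies in a smooth curve.
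\end{enumerate}
Indeed, the Hessian of $u'-u$ is nonzero at the point. So some first derivative of $u'-u$ has nonzero gradient there, and this derivative vanishes on the touching set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Si$ from Theorem \ref{thm:minmax}. If $f=0$ on $\pM$, then the boundary mean curvature of $e^{2f}g$ is $H_{\pM}+2\partial_Nf$. So every small perturbation of $H_{\pM}$ is realized by a small perturbation of $g$. Morse functions on $\pM$ are open and dense, and hence so are the metrics for which $H_{\pM}$ is Morse.

For such a metric, the set $\{H_{\pM}=\pm c\}$ lies in a countable union of curves. By (T), so does the set of all other points where the interior of $\Si$ touches $\pM$. The rest of $\Si\cap\pM$ is $\partial\Si$.
\end{proof}

\section{Existence of local minimizers at the width}\label{S:exist}

Let $r>0$ be small. We call $\Om$ an \emph{$r$-minimizer} if $\A(\Om)\le\A(G)$ for every $G$ that agrees with $\Om$ outside some closed ball of radius $r$.

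Suppose that, for some $r$, there is an $r$-minimizer $\Om$ with $\A(\Om)=W$. By Theorem \ref{thm:reg}, its interface is a properly embedded capillary surface in $M$. It is nonempty because $W>\lambda_0$. So Theorem \ref{thm:minmax} holds with $\Om_k=\Om$. For the rest of the paper we therefore assume:
\begin{equation}\label{eq:assume}
\text{for every $r>0$, no $r$-minimizer has energy $W$.}
\end{equation}

\begin{lemma}\label{lem:improve}
For each small $r>0$ there is $\ep>0$ such that every set in $\K_{W+\ep}$ agrees, outside some closed ball of radius $2r$, with a set in $\K_{W-\ep}$.
\end{lemma}

\begin{proof}
Otherwise there are $\Om_j\in\K_{W+1/j}$ such that every set agreeing with $\Om_j$ outside a closed ball of radius $2r$ has energy greater than $W-1/j$. In particular $\A(\Om_j)\to W$. Along a subsequence, $\Om_j\to\Om$ and $\mu_{\Om_j}\rightharpoonup\mu$. By (A1), $\mu\ge\mu_\Om$.

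Let $G$ agree with $\Om$ outside $\overline B_r(p)$. By the coarea formula and Fatou's lemma we can choose $B=B_t(p)$, with $r<t<2r$, such that $\mu(\partial B)=0$, such that (A3) holds for all the pairs $(\Om_j,G)$, and such that $\mH^2(\partial B\cap(\Om_j\sd G))\to0$ along a subsequence. The set $G_j=(G\cap B)\cup(\Om_j\setminus B)$ satisfies $\A(G_j)-\A(\Om_j)\ge-2/j$. In the limit, (A3) gives
\[
0\le\mu_G(B)-\mu(B)-c\,(|G|-|\Om|)=\A(G)-\A(\Om)-(\mu-\mu_\Om)(B).
\]
Thus $\Om$ is an $r$-minimizer. Taking $G=\Om$ shows that $\mu=\mu_\Om$ near every point $p$. Hence $\A(\Om)=\lim\A(\Om_j)=W$, contrary to \eqref{eq:assume}.
\end{proof}

\begin{proposition}\label{prop:pair}
For each small $r>0$ there are a separation $\K_\lambda=\U\sqcup\V$ with $W-r<\lambda<W$, and sets $E\in\U$ and $F\in\V$ that agree outside a closed ball of radius $6r$.
\end{proposition}

\begin{proof}
Take $\ep$ from Lemma \ref{lem:improve}, and decrease it so that $\ep<\min\{r,W-\lambda_0\}$. Choose a separation $\U\sqcup\V$ at the level $\lambda=W-\ep$. Let $\U'$ consist of the sets in $\K_{W+\ep}$ that agree with a member of $\U$ outside some closed ball of radius $2r$. Define $\V'$ in the same way from $\V$.

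Since $\U$, $\V$ and $\widetilde M$ are compact, $\U'$ and $\V'$ are closed. They cover $\K_{W+\ep}$ by Lemma \ref{lem:improve}. Also $\emptyset\in\U'$ and $M\in\V'$. There is no separation at level $W+\ep$, so some $\Om$ lies in $\U'\cap\V'$. That is, $\Om$ agrees with some $E\in\U$ outside a closed ball $B$, and with some $F\in\V$ outside a closed ball $B'$, both of radius $2r$.

If $B$ meets $B'$, we are done. If not, let $G$ equal $E$ in $B$, equal $F$ in $B'$, and equal $\Om$ elsewhere. By (A1),
\[
\A(G)+\A(\Om)=\A(E)+\A(F)\le2\lambda .
\]
So one of $G$ and $\Om$ lies in $\U\cup\V$. This set differs from each of $E$ and $F$ within a single ball. Pair it with $F$ if it lies in $\U$, and with $E$ if it lies in $\V$.
\end{proof}

\begin{proposition}\label{prop:seq}
There are $p\in M$, radii $s_k\to0$ and sets $\Om_k\in\C(M)$ such that:
\begin{enumerate}
\item[(i)] $\A(\Om_k)\to W$;
\item[(ii)] $\Om_k$ is a local minimizer in $M\setminus\overline D_{s_k}(p)$;
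\item[(iii)] for each $q\in M$ there are $\rho_q>0$ and $C'_q$ such that $\Theta_{q,s}(\Om_k)\le C'_q$ for all large $k$ and all $s\in[2s_k,\rho_q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:pair} with $r\to0$. Along a subsequence the balls converge to a point $p\in M$, so the $k$th ball lies in $D_{s_k}(p)$ for some $s_k\to0$. Fix $k$. Write $D=\overline D_{s_k}(p)$, and let $\K_\lambda=\U\sqcup\V$ be the $k$th separation.

The pairs in $\U\times\V$ that agree outside $D$ form a nonempty compact set. Let $(E,F)$ minimize $\max\{\A(E),\A(F)\}$ on this set, with minimum $\ell\le\lambda$. Let $\Om_k$ be one of $E,F$ whose energy equals $\ell$. The compact sets $\U$ and $\V$ are at a positive distance $\delta_0$. We claim:
\begin{equation}\label{eq:key}
\begin{gathered}
\text{if $E',F'$ agree outside $D$, and $|E'\sd E|<\delta_0$, $|F'\sd F|<\delta_0$,}\\
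\text{then }\max\{\A(E'),\A(F')\}\ge\ell .
\end{gathered}
\end{equation}
Indeed, otherwise both sets lie in $\K_\lambda$. Then $E'\in\U$ and $F'\in\V$ by the choice of $\delta_0$, which contradicts the minimality of $\ell$.

\smallskip
\textit{Proof of (i).} For $0\le t\le s_k$, the paths $E\setminus D_t(p)$ and $F\setminus D_t(p)$ start at $E$ and $F$ and end at the same set. Together they join $\U$ to $\V$, so they must leave $\K_\lambda$. By (A2) their energy is at most $\ell+Cs_k^2$. Hence $\lambda-Cs_k^2\le\ell\le\lambda$, and $\lambda\to W$ as $k\to\infty$.

\smallskip
\textit{Proof of (ii).} Change $\Om_k$ on a set of volume less than $\delta_0$ inside a compact subset of $M\setminus D$. Make the same change to the other member of the pair. By (A1), both energies change by the same amount. By \eqref{eq:key}, this amount is nonnegative.

\smallskip
\textit{Proof of (iii).} Every $G\in\K_W$ has $\mu_G(M)\le W+|c||M|$. If $q\ne p$, choose $\rho_q$ with $p\notin\overline D_{2\rho_q}(q)$. Then $\delta\A_{\Om_k}(X_{q,s})=0$ for large $k$ by (ii), and Lemma \ref{lem:mono} gives the bound.

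Now let $q=p$. The forward flow of $-X_{p,s}$ does not increase $\rho$, so it maps $D$ into itself. The images of $E$ and $F$ therefore still agree outside $D$. By \eqref{eq:key}, some $G\in\{E,F\}$ has both $\A(G)=\ell$ and $\delta\A_G(X_{p,s})\le0$; otherwise the flow would bring both energies below $\ell$. Lemma \ref{lem:mono} then bounds $\Theta_{p,s}(G)$. The sets $G$ and $\Om_k$ agree outside $D$ and have the same energy. So for $s\ge2s_k$,
\[
\Theta_{p,s}(\Om_k)-\Theta_{p,s}(G)=s^{-2}c\,(|\Om_k|-|G|)\le Cs_k .\qedhere
\]
\end{proof}

\section{Regularity of the limit}\label{S:reg}

Let $\Om_k$ be as in Proposition \ref{prop:seq}. By Theorem \ref{thm:reg}, its interface is a properly embedded capillary surface $\Si_k$ in $M\setminus\overline D_{s_k}(p)$. The areas of the $\Si_k$ are bounded. We first describe how two limits of disjoint pieces of $\Si_k$ can meet.

\begin{lemma}\label{lem:touch}
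Let $\Ga$ and $\Ga'$ be sheets through a point $x$. Suppose that any two compact annuli or half-annuli $R\subset\Ga\setminus\{x\}$ and $R'\subset\Ga'\setminus\{x\}$ are smooth limits of graphs $R_k,R_k'\subset\Si_k$ with $R_k\cap R'_k=\emptyset$. Then, near $x$:
\begin{enumerate}
\item[(i)] the sheets are both discs or both half-discs, and they are ordered graphs over a common domain;
\item[(ii)] if their normals at $x$ are equal, the sheets coincide; if not, the normals differ by at least $2\sin\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in\pM$, that $\Ga$ is a disc $x_3=w(x_1,x_2)\ge0$, and that $\Ga'$ is a half-disc with $x$ on its edge. Then $w$ vanishes to second order at $x$. For small $t>0$, consider the curve in $\Ga'$ over the segment $\{x_2=t,\ 0\le x_3\le t\}$. It starts on $\pM$ and ends strictly above $\Ga$. The corresponding curve in $R_k'$ starts on $\pM$ and ends above $R_k$, so it meets $R_k$. This is a contradiction, and so the sheets have the same type.

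A transversal intersection at interior points of the two sheets persists under small perturbations. So none occurs away from $x$. It follows that two discs are tangent at $x$. It also follows that two half-discs have tangent edges at $x$; otherwise their tangent planes would meet in a line transverse to $\pM$, and the sheets would cross along a curve entering $\iM$.

In either case the sheets are graphs of functions $u,u'$ over a common domain. On every compact annulus or half-annulus about the origin, $u'-u$ is a limit of continuous functions without zeros. So it does not change sign. This proves (i).

If the normals at $x$ are equal, then $u'-u$ solves a linear elliptic equation, has a sign, and vanishes at the origin together with its gradient. The strong maximum principle or the Hopf lemma gives $u'=u$. If the normals are not equal, then for discs they are opposite. For half-discs they are $\cos\theta\,N\pm\sin\theta\,\bar\nu$, where $\bar\nu$ is a unit normal to the edges in $\pM$. This proves (ii).
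\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
We pass to subsequences without relabeling.

\smallskip
\textbf{Step 1}: Curvature bounds off a finite set.
In Lemma \ref{lem:stable}, take $f=0$ on $D_{2s_k}(p)$ and $f=1$ outside $D_{3s_k}(p)$, with $0\le f\le1$ and $|\nabla f|\le C/s_k$. By Proposition \ref{prop:seq}(iii), the area of $\Si_k$ in $D_{3s_k}(p)$ is $O(s_k^2)$. Hence
\[
\sup_k\int_{\Si_k\setminus D_{3s_k}(p)}|A|^2<\infty .
\]
Let $\xi$ be a weak limit of the measures $|A|^2\,\mH^2\lc(\Si_k\setminus D_{3s_k}(p))$. The set
\[
S=\{p\}\cup\{q\in M:\xi(\{q\})\ge\ep_0\}
\]
is finite. By Lemma \ref{lem:sheets}(ii), the curvatures of the $\Si_k$ are locally uniformly bounded in $M\setminus S$.

\smallskip
\textbf{Step 2}: The limit in $M\setminus S$.
Lemma \ref{lem:sheets}(i), the area bound and a diagonal argument give the following. Each $x\in M\setminus S$ has a neighborhood in which $\Si_k$, for large $k$, is a disjoint union of a fixed number of sheets, each converging smoothly to a sheet through $x$. Lemma \ref{lem:touch} applies to any two of these limit sheets.

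Let $\Si^*$ be the set of pairs $(x,\nu)$, where $x\in M\setminus S$ and $\nu$ is the normal at $x$ of a limit sheet through $x$. By Lemma \ref{lem:touch}(ii), two limit sheets through $x$ either coincide near $x$, with the same normal, or have disjoint lifts to the unit tangent bundle near $x$. So $\Si^*$ is a smooth surface with boundary, and the projection $(x,\nu)\mapsto x$ makes it a capillary surface in $M\setminus S$. It is almost properly embedded by Lemma \ref{lem:touch}(i). The number $m(x,\nu)\ge1$ of sheets of $\Si_k$ that converge to a given oriented sheet is locally constant on $\Si^*$.

\smallskip
\textbf{Step 3}: Extension across $S$.
Let $q\in S$. The bounds in Step 1 and in Proposition \ref{prop:seq}(iii) pass to $\Si^*$ by Fatou's lemma. Together with Lemma \ref{lem:touch}(ii), they are the hypotheses of Theorem \ref{thm:removal}. So near $q$ the surface $\Si^*$ consists of finitely many punctured smooth sheets $\Ga_i\setminus\{q\}$. Filling in one point on each, for every $q\in S$, we obtain a compact capillary surface $\Si$ in $M$.

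Let $R$ be a compact annulus or half-annulus in $\Ga_i\setminus\{q\}$. The part of $\Si_k$ that converges to $R$, together with its normal, is a finite covering of $R$. It is embedded, so ordering by height splits it into graphs. For different $i$ these parts of $\Si_k$ are disjoint, because the $\Ga_i\setminus\{q\}$ are disjoint subsets of $\Si^*$. Thus Lemma \ref{lem:touch} applies at $q$ as well, and $\Si$ is almost properly embedded.

\smallskip
\textbf{Step 4}: Nontriviality.
By Proposition \ref{prop:seq}(iii), $\limsup_k\mu_{\Om_k}(D_s(q))\le C'_qs^2$ for every $q\in S$ and every small $s$. So no area concentrates at $S$, and the interfaces $\partial\Om_k\cap\iM$ converge as varifolds to $\Si$ with multiplicity $m$.

If $\Si$ were empty, we would have $P(\Om_k)\to0$. By (A4), a subsequence of $\Om_k$ would converge to $\emptyset$ or to $M$. Then \eqref{eq:ends} would give $W=\lim\A(\Om_k)\le\lambda_0$, contrary to Lemma \ref{lem:width}.

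\smallskip
\textbf{Step 5}: Multiplicity.
Suppose that $m(x,\nu)\ge2$. Then near $x$ two ordered graphs in $\Si_k$ converge to the same sheet, with normals pointing the same way. These are outer normals of $\Om_k$, so between the two graphs lies a third one with the opposite orientation. It converges to the same sheet. That sheet then has mean curvature $c$ with respect to both of its normals, so $c=0$.

Thus $m\equiv1$ when $c\ne0$. In that case two sheets touching at an interior point of $\Si$ have opposite normals, and (T) shows that the touching set lies in a countable union of curves.
\end{proof}

\begin{remark}
When $c=0$, two sheets with opposite normals at a common point coincide, by the maximum principle. Part of $\Si$ may then cover an embedded minimal surface twice. Identifying $(x,\nu)$ with $(x,-\nu)$ on that part gives an almost properly embedded surface, possibly one-sided, that is injective away from its boundary.
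\end{remark}

\end{document}
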